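\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\mg}{m_{3/2}}

\begin{document}

\title{Relic abundance and detection window of neutralino dark matter\\
in mirage mediation without late-time dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the relic abundance of the neutralino in mirage mediation without
assuming that the decay products of the modulus are diluted. The result is an
upper limit on the neutral mass splitting $\delta$ of higgsino dark matter.
For a $1.1$ TeV higgsino in the minimal model, $\alpha=1$, we obtain
$\delta\lesssim2.2$ MeV. Together with solar neutrino limits, this confines the
gravitino mass to $(0.9$--$3.6)\times10^8$ GeV. We show that part of this window
is allowed, and that it closes for $\alpha<0.22$.
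\end{abstract}

\section{Introduction}

In supersymmetry (SUSY) with R parity the lightest superparticle (LSP) is
stable, and a neutralino LSP is a natural candidate for cold dark matter. Its
thermal abundance can be computed from the spectrum. That number is a
prediction only if no heavier particle decays into neutralinos after
freeze-out. In string compactifications the moduli and the gravitino can do
so. Their masses are tied to the soft terms, so this condition is itself a
test of the model.

Mirage mediation \cite{mirage,cjo} arises in KKLT moduli stabilization
\cite{kklt}. Its thermal neutralino abundance and detection rates were studied
in \cite{okumura}, for $M_0$ around the TeV scale. There the modulus decays
into gravitinos, whose later decays overclose the universe \cite{migp}, and
\cite{okumura} had to assume that thermal inflation removes this contribution.
Later work suppressed gravitino production \cite{nagai} or added a lighter LSP
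\cite{axionic}. Reference \cite{jsy} showed, in the sudden-decay approximation,
that a higgsino of about 100 GeV is acceptable for $\mg\sim10^6\GeV$ and that
its abundance scales as $m_\chi^3\mg^{-3/2}$. Higgsino dark matter with heavy
mirage spectra was studied in \cite{ko}. The recent work \cite{jt} combines
late gravitino decay in generalized mirage mediation with a bino--wino
cancellation and a new axion-like mediator, for a subdominant higgsino.
Independently of mirage mediation, inelastic scattering is known to bound the
gaugino masses from above when the LSP is a higgsino \cite{split,ns}. The
strongest such limit for the thermal higgsino now comes from solar capture
\cite{pr,ft}.

In this paper we drop the dilution assumption and add no new field. We derive
one necessary and one sufficient condition on $\mg$ from the Boltzmann
equation with continuous gravitino decay. We then use the mirage relation to
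trade $\mg$ for the splitting $\delta$ of the two neutral higgsinos. The
overproduction problem, the scaling law of \cite{jsy} and the formula for
$\delta$ in terms of gaugino masses are known. To our knowledge, the upper
limit (\ref{main}) on $m_\chi^2\delta$, the two-sided window (\ref{window}),
the lower limit on $\alpha$ and the realization of the window with universal
modular weights are new. All numbers follow by hand from the formulae and
inputs given below.

\section{Mirage mediation}

We use the notation of \cite{okumura}. The soft terms at $M_{GUT}$ have two
sources, which also interfere in the scalar masses:
\begin{itemize}
\item The gauge coupling modulus gives a common gaugino mass $M_0$, trilinear
terms $(a_i+a_j+a_k)M_0$ and scalar masses $c_iM_0^2$.
\item Anomaly mediation gives terms of order $\mg/16\pi^2$.
\end{itemize}
Their ratio is $\alpha=\mg/(M_0L)$, where $L=\ln(M_{Pl}/\mg)$ and
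$M_{Pl}=2.435\times10^{18}\GeV$. The minimal KKLT model has $\alpha=1$, and we
take $\alpha>0$ throughout. At one loop $M_a/g_a^2$ does not run, so
\begin{equation}
\frac{M_a}{g_a^2}=(\rho+b_a)\frac{\mg}{16\pi^2},\qquad
\rho\equiv\frac{16\pi^2}{\alpha\,g_{GUT}^2L},\qquad
b_a=\left(\tfrac{33}{5},1,-3\right).
\label{gaugino}
\end{equation}

We will be led to spectra in which only the higgsinos lie far below $M_0$.
Table~\ref{run} lists the couplings in this case. Here $h_t$ is the standard
model (SM) top Yukawa coupling, $V\supset\lambda|H|^4$ and
$g_Y^2=\frac35g_1^2$. Continuing $g_1$ and $g_2$ with the coefficients $b_a$
above $M_0=10^7\GeV$ gives $\ln(M_{GUT}/10^7\GeV)=18.57$, where $g_3^2$ agrees
with them to 3\%. For other values of $M_0$,
\begin{equation}
8\pi^2/g_{GUT}^2\simeq197+3.7\ln(M_0/10^7\GeV).
\end{equation}
Hence $\alpha\rho>8$ for $\mg\geq1\TeV$. For $\mg\geq9\times10^7\GeV$ and
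$\alpha\leq2$ we have $\alpha\rho\geq16$, to an accuracy of 1\%.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
\hline
$Q$ [GeV] & $172.5$ & $2.7\times10^3$ & $4.2\times10^4$ & $6.4\times10^5$ & $10^7$\\
\hline
$g_1^2$ & 0.214 & 0.221 & 0.229 & 0.238 & 0.247\\
$g_2^2$ & 0.420 & 0.403 & 0.390 & 0.378 & 0.366\\
$g_3^2$ & 1.358 & 1.014 & 0.810 & 0.675 & 0.579\\
$h_t^2$ & 0.870 & 0.662 & 0.536 & 0.450 & 0.387\\
$\lambda$ & 0.126 & 0.084 & 0.056 & 0.038 & 0.024\\
\hline
\end{tabular}
\caption{Couplings for $M_t=172.5$ GeV, $m_h=125.2$ GeV and
$\alpha_s(M_Z)=0.118$. The boundary values and two-loop equations are those of
\cite{buttazzo}, with higgsinos added to the gauge beta functions above
1.1 TeV. The equations are integrated by quadrature on the five points shown
(step $2.742$ in $\ln Q$). The top mass gives an error of about $0.003$ in
$\lambda(10^7\GeV)$.}
\label{run}
\end{table}

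For $|\mu|\ll M_{1,2}$ we integrate out the bino and the wino. This adds
$-\epsilon\,nn^T$ to the mass matrix of $(\tilde H_d^0,\tilde H_u^0)$, where
\begin{equation}
n=(\cos\beta,-\sin\beta),\qquad
\epsilon=\eta\,\frac{v^2}{4}\left(\frac{g_Y^2}{M_1}+\frac{g_2^2}{M_2}\right),
\qquad v=246.2\GeV .
\end{equation}
The diagonal entries split the Dirac higgsino by
$\delta=\epsilon\,|\sin^2\beta+e^{2i\varphi}\cos^2\beta|$, where $\varphi$ is
the CP phase of the higgsino--gaugino sector. Thus $\delta\leq\epsilon$, with
equality for real parameters. The factor $\eta$ is the running of the
dimension-five operators \cite{ns},
\begin{equation}
\eta=\exp\left[-\frac1{16\pi^2}\int(6h_t^2+4\lambda-3g_2^2)\,d\ln Q\right].
\end{equation}
At the five points of table~\ref{run} the integrand is
$4.5,\,3.1,\,2.3,\,1.7,\,1.3$. This gives $\eta=0.84$ if the integral starts at
$M_t$ and $0.88$ if it starts at $1.1\TeV$. We use $\eta\leq1$ to exclude a
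point and $\eta\geq0.8$ to allow one.

The combination in $\epsilon$ is the one-loop invariant fixed by
(\ref{gaugino}); its invariance was also used in \cite{duwang}. We obtain
\begin{equation}
\epsilon\,\mg=4\pi^2v^2\eta\,f(\rho)=2.39\times10^6\,\eta\,f(\rho)\GeV^2,\qquad
f(\rho)=\frac{3/5}{\rho+33/5}+\frac1{\rho+1}.
\label{sumrule}
\end{equation}
The function $f$ is positive and decreasing. The relation involves neither
$\tan\beta$ nor the modular weights.

We also need the scalar masses, for universal weights $a_i=c_i=c$. We keep only
the top Yukawa coupling $y$ and measure masses in units of $M_0$. A dot denotes
$d/d\ln Q$, and
\[
\ell=\ln(M_{GUT}/Q)-\tfrac12\alpha L,\qquad
G=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad u=3c-1 .
\]
For $u=0$ the one-loop solution is \cite{cjo}
\begin{equation}
\bar A_t=1+\frac{\ell}{8\pi^2}(G-6y^2),\qquad
\bar m_i^2=c+\frac{\ell}{4\pi^2}\left(\gamma_i-\frac\ell2\dot\gamma_i\right),
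\qquad \gamma_i=2\sum_aC_i^ag_a^2-n_iy^2 .
\label{bar}
\end{equation}
Here $C_i^a$ are the quadratic Casimirs, $n_i=3,2,1$ for $H_u,U_3,Q_3$, and
$n_i=0$ otherwise.

For $u\neq0$, let $\Delta A$ and $\Delta\Sigma$ be the deviations of $A_t$ and
$\Sigma=m_{H_u}^2+m_{U_3}^2+m_{Q_3}^2$ from the $u=0$ solution. They obey
\begin{equation}
\Delta\dot A=\frac{3y^2}{4\pi^2}\Delta A,\qquad
\Delta\dot\Sigma=\frac{3y^2}{4\pi^2}
\left(\Delta\Sigma+2\bar A_t\Delta A+\Delta A^2\right).
\end{equation}
At $M_{GUT}$ we have $\Delta A=u$ and $\Delta\Sigma=u(1-3\ell y^2/2\pi^2)$,
where the last term is the modulus--anomaly interference. Let $w$ solve
$\dot w=3y^2w/4\pi^2$ with $w(M_{GUT})=1$. From $\dot{(y^2)}=y^2(6y^2-G)/8\pi^2$
we get $d(\ell y^2)/d\ln Q=-y^2\bar A_t$. Substitution then verifies
\[
\Delta A=uw,\qquad \Delta\Sigma=uw\left[1-u(1-w)-3\ell y^2/2\pi^2\right].
\]
The Yukawa terms are shared among the three scalars in proportion to $n_i$, so
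\begin{equation}
A_t=\bar A_t+uw,\qquad m_i^2=\bar m_i^2-n_i\Xi,\qquad
\Xi=\frac u6\left[(1-w)(1+uw)+\frac{3}{2\pi^2}\,w\ell y^2\right].
\label{scalars}
\end{equation}
Finally, the standard solution of the equation for $y$ gives
\begin{equation}
w=1-\frac{3y^2(Q)}{4\pi^2}\int_Q^{M_{GUT}}E\,d\ln Q',\qquad
E=\prod_a\left[\frac{g_a^2(Q)}{g_a^2(Q')}\right]^{k_a/b_a},\qquad
k_a=\left(\tfrac{13}{15},3,\tfrac{16}3\right).
\label{w}
\end{equation}

\section{Relic abundance and detection prospects}

In this section we derive the conditions on the abundance, apply them to the
minimal model, and then let $\alpha$ vary. We assume the following.
\begin{itemize}
\item The LSP is a neutralino with $m_\chi\geq200\GeV$. The gravitino has
$\mg\geq1\TeV$ and decays only into fields of the minimal supersymmetric SM.
\item The modulus dominates the universe and then decays. Afterwards the
universe is radiation dominated, with no further significant entropy production.
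\item The annihilation cross section, including coannihilation, satisfies
$\langle\sigma v\rangle\leq\kappa/m_\chi^2$ for a constant $\kappa$.
\end{itemize}

The modulus has mass $m_T\simeq4\pi^2\mg$, width
$\Gamma_T=c_Tm_T^3/4\pi M_{Pl}^2$ with $c_T\sim1$, and branching ratio
$B_{3/2}\sim0.01$ into gravitino pairs \cite{migp}. It reheats the universe to
$T_R\simeq0.45\sqrt{\Gamma_TM_{Pl}}$ and leaves the gravitino yield
$Y_{3/2}=3B_{3/2}T_R/2m_T$. The observed density $\Omega h^2=0.12$ corresponds
to $Y_{DM}=4.37\times10^{-10}\GeV/m_\chi$. Therefore
\begin{equation}
R\equiv\frac{Y_{3/2}}{Y_{DM}}\simeq1.9\times10^5\sqrt{c_T}\,
\frac{B_{3/2}}{0.01}\,\frac{m_\chi}{1.1\TeV}
\left(\frac{\mg}{10^8\GeV}\right)^{1/2}.
\label{R}
\end{equation}
With these reference values $R>10^2$ in the whole range considered. The
gravitinos are nonrelativistic when they decay and then carry about 4\% of the
energy density. Their width is at most
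\begin{equation}
\Gamma=\frac{193}{384\pi}\frac{\mg^3}{M_{Pl}^2},
\label{width}
\end{equation}
and phase space reduces it by less than 1\% for $\alpha\gtrsim1$. The
neutralino yield obeys
\begin{equation}
\frac{dY}{dt}=-\langle\sigma v\rangle\,s\,(Y^2-Y_{eq}^2)
+N\Gamma\,Y_{3/2}\,e^{-\Gamma t}.
\label{boltz}
\end{equation}
The number $N$ of neutralinos per decay can be large, because the decay
products shower in the plasma \cite{hkmy}. We use only $N\geq1$, from R parity,
and $N\leq\mg/m_\chi$, from energy conservation.

\medskip
\noindent\emph{A necessary condition.}
We show that $Y(\infty)\leq Y_{DM}$ requires
\begin{equation}
\mg\geq\left(\frac{\xi_0}{0.70\,\kappa}\right)^{2/3}\frac{m_\chi^2}{\rm GeV},
\qquad
\xi_0=\begin{cases}0.75 & (R\geq10^2),\\ 1.4 & (R\geq10^5).\end{cases}
\label{necessary}
\end{equation}

In the radiation era $H=1/2t$ and $s=0.814\,g_*^{1/4}(M_{Pl}/t)^{3/2}$. Put
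$z=\Gamma t$. We will use only $z\geq3/2$, where $T<85\GeV$ and
$g_*\lesssim100$ for $\mg\leq10^8\GeV$. (Using $g_*=229$ instead would weaken
(\ref{necessary}) by 15\%.) Dropping $Y_{eq}$ and using $N\geq1$, we obtain
\begin{equation}
\frac{dY}{dz}\geq-Kz^{-3/2}Y^2+Y_{3/2}e^{-z},\qquad
K=0.814\times100^{1/4}\,\frac{\kappa}{m_\chi^2}M_{Pl}^{3/2}\Gamma^{1/2}.
\end{equation}
By (\ref{width}), $KY_{DM}\leq0.70\,\kappa\,(\mg\GeV/m_\chi^2)^{3/2}$. It
therefore suffices to prove $KY_{DM}\geq\xi_0$.

Suppose that $KY_{DM}<\xi_0$. The inequality for $Y$ remains true if we raise
$K$ to $\xi_0/Y_{DM}$ and lower $R$ to its value in (\ref{necessary}). Then
$\xi=\xi_0Y/Y_{DM}$ satisfies
\begin{equation}
\xi'\geq-z^{-3/2}\xi^2+\Lambda e^{-z},\qquad\Lambda=\xi_0R .
\label{riccati}
\end{equation}
Define
\begin{equation}
\phi=\sqrt\Lambda\,z^{3/4}e^{-z/2},\qquad
\theta=\int_{3/2}^z x^{-3/2}\phi(x)\,dx,\qquad \psi=\phi\tanh\theta .
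\end{equation}
For $z\geq3/2$ we have $\phi'\leq0$, and so
\begin{equation}
\psi'\leq z^{-3/2}\phi^2(1-\tanh^2\theta)=-z^{-3/2}\psi^2+\Lambda e^{-z}.
\end{equation}
It follows that $(\xi-\psi)'\geq-z^{-3/2}(\xi+\psi)(\xi-\psi)$. Since
$\psi(3/2)=0$, this gives $\xi\geq\psi$ at all later times. Dropping the source
in (\ref{riccati}) also gives $(1/\xi)'\leq z^{-3/2}$. Thus, for every $z>3/2$,
\begin{equation}
\frac1{\xi(\infty)}\leq\frac{2}{\sqrt z}+\frac1{\phi(z)\tanh\theta(z)},\qquad
\theta(z)\geq2\sqrt\Lambda\,z^{-3/4}\left(e^{-3/4}-e^{-z/2}\right).
\end{equation}
For $\Lambda=75$ we choose $z=4$. Then $\phi=3.31$ and $\theta>2.06$, so
$\xi(\infty)>0.76$. For $\Lambda=1.4\times10^5$ we choose $z=10$. Then
$\phi=14.2$ and $\theta>60$, so $\xi(\infty)>1.42$. In both cases
$\xi(\infty)>\xi_0$, that is, $Y(\infty)>Y_{DM}$. This proves
(\ref{necessary}). A change of $R$ by a factor $10^3$ moves the bound by only a
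factor $1.5$.

Condition (\ref{necessary}) determines the nature of the LSP. For
$\alpha\leq2$, equation (\ref{gaugino}) and $\rho>4$ give $M_{1,2}>0.01\,\mg$.
A gaugino-like or mixed LSP has $m_\chi\simeq\min M_{1,2}$ and would need
$\kappa\gtrsim(m_\chi/100\GeV)^{3/2}$. Even the wino has only
$\kappa\simeq0.03$ at tree level. This reproduces the overclosure found in
\cite{migp}. From now on we exclude resonant annihilation and accidental
degeneracies, and take $\kappa\leq0.1$. Then (\ref{necessary}) gives
$M_{1,2}>9\,m_\chi$, so the LSP is an almost pure higgsino. For $\alpha>2$ we
take a higgsino LSP as an assumption.

The tree-level value for the degenerate higgsino multiplet is \cite{adg}
\begin{equation}
m_\chi^2\langle\sigma v\rangle=\frac{g_2^4}{512\pi}
\left(21+3\tan^2\theta_W+11\tan^4\theta_W\right)\simeq2.4\times10^{-3}.
\end{equation}
It falls by a factor of three once only the lightest state is populated. We
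adopt $\kappa=3\times10^{-3}$, which leaves 25\% for the Sommerfeld effect and
loop corrections. Equation (\ref{necessary}) shows how the results scale with
this input. It gives
\begin{equation}
\mg\geq50\,m_\chi^2/{\rm GeV}\quad(R\geq10^2),\qquad
\mg\geq76\,m_\chi^2/{\rm GeV}\quad(R\geq10^5).
\label{lower}
\end{equation}
For $m_\chi\geq1.1\TeV$ the first inequality implies $T_R\gg m_\chi$, so the
higgsinos start in equilibrium. The source in (\ref{boltz}) can only raise $Y$
above the source-free solution $Y_{th}$. Hence $m_\chi$ cannot exceed the
thermal value of $1.1\TeV$ \cite{adg,bottaro}. At that mass the first
inequality and (\ref{R}) give $R>10^5$, and the second then gives
$\mg\geq9.2\times10^7\GeV$.

We now eliminate $\mg$ between (\ref{sumrule}) and (\ref{lower}). This gives
the main result,
\begin{equation}
\boxed{\;\delta\leq\epsilon\leq f(\rho)\left(\frac{1.1\TeV}{m_\chi}\right)^2\times
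\begin{cases}40\MeV & (R\geq10^2),\\ 26\MeV & (R\geq10^5).\end{cases}\;}
\label{main}
\end{equation}
It holds for all modular weights, all $\tan\beta$ and all CP phases, whether or
not the higgsino is all of the dark matter. A lower SUSY scale would increase
$\delta$, but it would also delay the gravitino decay and overproduce
higgsinos.

\medskip
\noindent\emph{A sufficient condition.}
Let $m_\chi=1.1\TeV$ and $\alpha\gtrsim1$, and take
$m_\chi^2\langle\sigma v\rangle\geq2\times10^{-3}$ near freeze-out. We show
that, for any allowed $N$ and $Y_{3/2}$,
\begin{equation}
\mg\geq2.1\times10^8\GeV\quad\Longrightarrow\quad
0\leq Y(\infty)-Y_{th}(\infty)<10^{-3}\,Y_{DM}.
\label{sufficient}
\end{equation}

Because $Y_{eq}$ decreases with time, $Y\geq Y_{th}\geq Y_{eq}$. The difference
$D=Y-Y_{th}$ therefore obeys
\begin{equation}
\frac{dD}{dt}\leq-2\langle\sigma v\rangle n_{eq}D+N\Gamma Y_{3/2}e^{-\Gamma t}.
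\end{equation}
We integrate this and split the source at a time $t_1$. The early part is
damped, and the late part is bounded by the gravitinos that remain:
\begin{equation}
D(\infty)\leq NY_{3/2}\left(e^{-W}+e^{-\Gamma t_1}\right),\qquad
W=2\int_{t_1}^\infty\langle\sigma v\rangle n_{eq}\,dt .
\label{D}
\end{equation}
Choose $t_1$ at $x\equiv m_\chi/T=22$, so that $T=50\GeV$. We have
$n_{eq}\geq8m_\chi^3(2\pi x)^{-3/2}e^{-x}$ and $H\leq3.31\,T^2/M_{Pl}$. Hence
$t_1\geq1.47\times10^{14}\GeV^{-1}$ and
\begin{equation}
W\geq1.35\times10^{12}\int_{22}^\infty x^{-1/2}e^{-x}dx
\geq1.35\times10^{12}\,\frac{e^{-22}}{\sqrt{23}}>78 .
\end{equation}

Let $T_d$ be the temperature at $t=1/\Gamma$. The gravitinos do not dominate at
that time, so $\mg Y_{3/2}e^{-1}\leq\frac34T_d$. This gives
$NY_{3/2}\leq2.04\,T_d/m_\chi$. At $\mg=2.1\times10^8\GeV$ we have
$T_d\simeq300\GeV$ and $\Gamma t_1>36$. Thus $D(\infty)<1.4\times10^{-16}$, to
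be compared with $Y_{DM}=4.0\times10^{-13}$. For heavier gravitinos
$T_d\propto\mg^{3/2}$ while $\Gamma t_1\propto\mg^3$, so the second term in
(\ref{D}) decreases. The first term is negligible for any $\mg<M_{Pl}$. This
proves (\ref{sufficient}). In this range the thermal calculation is valid with
no dilution.

\medskip
\noindent\emph{The minimal case.}
Take $\alpha=1$, and let a $1.1\TeV$ higgsino be the dark matter. A small
splitting allows inelastic scattering through $Z$ exchange. The resulting
capture in the Sun is excluded by IceCube unless $\delta>566$ keV, assuming a
standard halo and equilibrium between capture and annihilation \cite{pr,ft}. By
(\ref{sumrule}) this is an upper limit on $\mg$. With $f\leq f(16)=0.0854$,
equations (\ref{sumrule}), (\ref{lower}) and (\ref{main}) give
\begin{equation}
\boxed{\;0.9\times10^8\GeV\lesssim\mg\lesssim3.6\times10^8\GeV,\qquad
0.57\MeV\lesssim\delta\lesssim2.2\MeV.\;}
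\label{window}
\end{equation}
Conversely, take $2.1\times10^8\GeV\leq\mg\leq2.6\times10^8\GeV$ with real
parameters. There $f\geq0.08$, so $\eta\geq0.8$ gives $\delta>0.58\MeV$, and
(\ref{sufficient}) gives the thermal abundance. This interval therefore passes
both tests. If one trusts only a terrestrial limit of about $0.3\MeV$, the
upper end of the window moves to $6.8\times10^8\GeV$.

It remains to check that the minimal model can break electroweak symmetry in
this window, with the right Higgs mass. This check is a one-loop estimate, and
the bounds above do not depend on it. As in \cite{okumura}, $\mu$ and $B\mu$
are free. For $|\mu|\ll M_0$, a light Higgs doublet requires \cite{jsy}
\begin{equation}
m_{H_u}^2>0,\qquad|B\mu|^2=m_{H_u}^2m_{H_d}^2,\qquad
\tan^2\beta=m_{H_d}^2/m_{H_u}^2 .
\label{ewsb}
\end{equation}
The modular weight thus fixes $\tan\beta$.

We take $\mg=2.5\times10^8\GeV$, for which $L=23.0$, $M_0=1.09\times10^7\GeV$
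and $\delta\simeq0.65\MeV$. At $Q=10^7\GeV$ we have $\ell=7.07$ and $G=4.40$.
The function $E$ in (\ref{w}) equals $1$, $0.613$ and $0.390$ at the start,
middle and end of the interval, so Simpson's rule gives $w=1-0.903\,y^2$.
Equations (\ref{bar}), (\ref{scalars}) and (\ref{ewsb}) become
\begin{align}
m_{H_d}^2&=c+0.109,\nonumber\\
m_{H_u}^2&=m_{H_d}^2-0.537\,y^2\left[1+0.0448\,(4.40-6y^2)\right]-3\Xi,
\label{system}\\
y^2&=h_t^2/\sin^2\beta=0.387\left(1+m_{H_u}^2/m_{H_d}^2\right).\nonumber
\end{align}
The solutions are given in table~\ref{bench}. The quartic coupling listed there
includes the tree-level and top--stop terms \cite{bgss},
\begin{equation}
\lambda=\frac{g_Y^2+g_2^2}{8}\cos^22\beta+\frac{3h_t^4}{16\pi^2}
\left[\ln\frac{m_{Q_3}m_{U_3}M_0^2}{Q^2}+X^2-\frac{X^4}{12}\right],\qquad
X^2=\frac{A_t^2}{m_{Q_3}m_{U_3}} .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|cccccccc|c}
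\hline
$c$ & $y^2$ & $m_{H_u}^2$ & $m_{H_d}^2$ & $\tan\beta$ & $m_{Q_3}^2$ &
$m_{U_3}^2$ & $A_t$ & $\lambda$ & $m_h$ [GeV]\\
\hline
$1/3$ & 0.517 & 0.148 & 0.442 & 1.7 & 0.63 & 0.46 & 1.12 & 0.020 & 124\\
$2/5$ & 0.498 & 0.146 & 0.509 & 1.9 & 0.67 & 0.48 & 1.24 & 0.025 & 125\\
$1/2$ & 0.470 & 0.130 & 0.609 & 2.2 & 0.74 & 0.50 & 1.43 & 0.033 & 128\\
$2/3$ & 0.425 & 0.077 & 0.776 & 3.2 & 0.83 & 0.52 & 1.78 & 0.051 & 134\\
\hline
\end{tabular}
\caption{The minimal model with $a_i=c_i=c$ and $\mg=2.5\times10^8$ GeV, at
$Q=10^7$ GeV. Soft masses are in units of $M_0$. Linearizing the running of
$\lambda$ around table~\ref{run} gives
$m_h\simeq[125.2+(\lambda-0.024)/0.003]$ GeV. We estimate an error of 3 GeV
from the top mass and the omitted loop corrections.}
\label{bench}
\end{table}

The measured value $\lambda=0.024$ is crossed near $c=2/5$, and weights from
$1/3$ to $1/2$ agree with it within the estimated error. The two minimal
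benchmarks of \cite{okumura} therefore behave differently. The model with
$c=1/2$ can be moved into the window, at the edge of the Higgs mass error. For
$c=1$, equation (\ref{system}) gives $m_{H_u}^2<0$ for every $\tan\beta\geq1$,
so no light higgsino is possible there. These spectra are not natural. The weak
scale is tuned, and $\mu$ must cancel a gaugino loop of order $3\times10^4\GeV$
to a few per cent.

We turn to detection. The tree-level Higgs coupling of the LSP is
$|\partial m_\chi/\partial v|\leq2\epsilon/v$. With the nucleon scalar fraction
$f_N=0.3$, the tree-level spin-independent cross section in the window obeys
\begin{equation}
\sigma_{SI}^{\rm tree}\leq\frac4\pi
\left(\frac{f_Nm_N^2\,\epsilon}{v^2m_h^2}\right)^2<2\times10^{-52}\,{\rm cm}^2 .
\end{equation}
The elastic rate is thus the small loop-induced rate of a pure doublet
\cite{chenhill}. The large rates of the mixed bino--higgsino in \cite{okumura}
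cannot occur without dilution.

The upper limit on $\delta$ instead sets a finite target for inelastic
searches. Scattering on a nucleus is open if $\delta<\mu_Av_{\rm rel}^2/2$,
where $\mu_A$ is the reduced mass. For carbon and $v_{\rm rel}\geq0.02$, as in a
massive white dwarf \cite{krall}, the threshold is at least $2.2\MeV$. The
whole window (\ref{window}) is therefore kinematically accessible there. For
gamma rays, the tree-level cross section into $WW$ and $ZZ$ is
\begin{equation}
\sigma v=\frac{g_2^4}{128\pi m_\chi^2}\left(1+\frac1{2\cos^4\theta_W}\right)
\simeq8\times10^{-27}\left(\frac{1.1\TeV}{m_\chi}\right)^2{\rm cm^3\,s^{-1}} .
\end{equation}
Since $m_\chi\leq1.1\TeV$, the smallest possible cross section is that of the
thermal higgsino, whose discovery prospects are studied in \cite{rsx}.

\medskip
\noindent\emph{The non-minimal case.}
For $\alpha\neq1$ only the argument of $f$ changes. For a $1.1\TeV$ higgsino
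the lower limit on $\mg$ is unchanged, and table~\ref{alpha} gives the two upper
limits. The window closes when the upper limit on $\delta$ falls below
$566$ keV. By (\ref{main}), staying above it requires $f\geq0.0218$, that is,
$\rho<71$. With $\alpha\rho\geq16$ we obtain
\begin{equation}
\alpha>0.22 .
\end{equation}
With the terrestrial limit alone this becomes $\alpha>0.11$. A thermal higgsino
in this cosmology therefore needs a sizable anomaly-mediated contribution, and
pure modulus mediation is excluded.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
\hline
$\alpha$ & $1/2$ & $1$ & $2$ & any $\alpha>0$\\
\hline
upper limit on $f$ & 0.0458 & 0.0854 & 0.152 & $12/11$\\
upper limit on $\delta$ [MeV] & 1.2 & 2.2 & 4.0 & 28\\
upper limit on $\mg$ [$10^8$ GeV] & 1.9 & 3.6 & 6.4 & 46\\
\hline
\end{tabular}
\caption{Limits for a 1.1 TeV higgsino. In all cases
$\mg\geq0.9\times10^8$ GeV. The last row uses $\delta>566$ keV.}
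\label{alpha}
\end{table}

\section{Conclusion}

We have analyzed neutralino dark matter in mirage mediation without diluting
the decay products of the modulus. For $0<\alpha\leq2$, and barring resonances
and degeneracies, the LSP must be a higgsino no heavier than $1.1\TeV$. The
product $m_\chi^2\delta$ is then bounded from above by (\ref{main}). For the
thermal higgsino in the minimal model, $\mg$ and $\delta$ are each confined to
a factor of four. In part of this window the thermal abundance is changed by
less than $0.1\%$, and a one-loop estimate gives the observed Higgs mass for
universal weights between about $1/3$ and $1/2$.

These conclusions assume that the modulus once dominated the universe and
decayed into gravitinos. Thermal inflation, a lighter LSP, or a gravitino yield
too small to give $R\geq10^2$ would evade them. Otherwise the minimal model
could be ruled out by a null search for the thermal higgsino in gamma rays or
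by a limit $\delta>2.2\MeV$, each combined with the exclusion of lighter
higgsinos.

\end{document}
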